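# The Gram Product Rule: Exact Strong Truthfulness from Single Evaluations with the Fewest Tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform wants honest answers to unverifiable questions from customers who may each answer only once. The Square Root Agreement Rule of Kamble, Shah, Marn, Parekh and Ramchandran makes honesty an equilibrium, and approximately the best-paid one, once the number of tasks exceeds a threshold that depends on a separation parameter $\alpha$ of the unknown distribution. We determine how many tasks the exact guarantee requires. With $k\ge3$ possible answers, two evaluators per task and one evaluation per agent, $k(k-1)$ tasks are necessary and sufficient for the following to hold at every separated distribution: honesty is a strict equilibrium, and it pays each agent strictly more than any other symmetric equilibrium, apart from relabelings of the answers. If agents are paired at random, the same number is necessary and sufficient against all equilibria. To dominate also the symmetric profiles that are not equilibria, a dependence on $\alpha$ is unavoidable, and the optimal number of tasks is $\Theta(\alpha^{-1/2})$ for fixed $k$.

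## 1. Introduction

Online platforms ask their customers factual questions, such as how late a delivery was, and usually cannot check the answers. Peer-prediction mechanisms reward an answer by comparing it with other answers. On a platform they face three constraints. The distribution of observations is unknown, a typical customer answers once, and customers should not be able to earn more in an equilibrium with less informative reports.

Kamble et al. (2015) designed the Square Root Agreement Rule (SRA) for this setting. Their main theorem shows that truthful reporting is a strict equilibrium at every $\alpha$-separated model if the number of tasks exceeds a threshold depending on $\alpha$. Their Theorems 2–4 compare it with other symmetric equilibria, with other symmetric profiles and, under random task allocation, with all equilibria. Each comparison has an error $\omega>0$, and the last two exclude reporting probabilities between $0$ and a floor $\eta$. The threshold depends on these parameters too.

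**Our contribution.** We make all three comparisons exact and find the optimal number of tasks for each. Let $k\ge3$ be the number of answers, and suppose that each task has two evaluators and each agent evaluates once.

1. With $k(k-1)$ tasks, the *Gram product rule* (GPR) is strictly truthful at every separated model. Truthful reporting earns a positive amount, and every symmetric equilibrium other than a relabeling earns zero. No mechanism is strongly truthful across symmetric equilibria at all separated models with fewer tasks (Theorem 1).
2. Under random allocation, $k(k-1)$ tasks suffice against all equilibria (Theorem 2).
3. Dominance over all symmetric profiles at all $\alpha$-separated models takes $\Theta(\alpha^{-1/2})$ tasks (Theorem 3).

**Structure of GPR.** The analysis of SRA rests on a Cauchy–Schwarz inequality for each pair of answers. The expected payment of GPR is proportional to the product of the gaps in the squared inequalities. This product is a polynomial of degree $k(k-1)$ in the joint distribution of two reports, so it can be paid without bias. The lower bound shows that the product is forced. On models with two types, it divides the truthful payoff of every mechanism with our guarantee, after a constant is subtracted.

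**Organization of the paper.** Section 2 compares earlier mechanisms and Section 3 gives the model. Section 4 presents GPR and the main theorem. Section 5 treats the two larger classes of profiles, and Section 6 discusses limitations. Proofs are in the Appendix.

## 2. Related literature

| Mechanism | Single evaluations | Models with strict incentives | Comparison with other equilibria |
|---|---|---|---|
| **This paper** | Yes | All separated | Exact, with $k(k-1)$ tasks |
| SRA | Yes | $\alpha$-separated, many tasks | Up to an error $\omega$ |
| Radanovic and Faltings (2015) | Yes | All separated | None |
| Kong (2020) | No ($2k$ each) | Full rank, up to relabeling | Exact at full rank |

1. **Single evaluations.** Radanovic and Faltings (2015) obtain strict truthfulness from finitely many tasks by estimating a quadratic score. One term of GPR is a polynomial version of their score. In their mechanism, constant reporting is a best-paid equilibrium. Dasgupta and Ghosh (2013) obtain strong truthfulness for binary answers, which is why we take $k\ge3$.

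2. **Many evaluations per agent.** Shnayder et al. (2016) prove strong truthfulness for restricted classes of distributions, and Schoenebeck and Yu (2020) prove an approximate version for general ones. Kong (2020) pays an unbiased estimate of a squared determinant, and we borrow the idea of paying a determinantal polynomial. Her payoff vanishes on singular joint distributions, which in our setting include all models with fewer types than answers.

3. **Lower bounds.** Kong (2026) shows that nontrivial payments obeying the data processing inequality need $2k$ tasks. Aznag et al. (2026) treat the binary case. Equilibrium dominance does not impose that inequality, so these results do not give our bounds. Our proof of Theorem 1(b) first shows that certain merges and splits of answers must be equilibria. It then adapts Kong's arguments on unused answers and divisibility by squares.

4. **Reordering equilibria.** Kong and Schoenebeck (2016) use payments that depend only on other agents' reports to change the ranking of equilibria, as we do. Their mechanism also asks for predictions, and its guarantee for asymmetric equilibria is approximate.

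## 3. Model

We use the model of Kamble et al. (2015).

**Operational details.** There are $N$ tasks and $M$ agents. The answers are $1,\dots,k$ with $k\ge3$, and we write
$$d=k(k-1).$$
Unless stated otherwise, the allocation of tasks is fixed, each task has at least two evaluators, and each agent performs between $1$ and $n$ tasks.

**Statistical assumptions.** Tasks have i.i.d. hidden types, drawn from a distribution $P_X$ with full support on a finite set. Given type $x$, the evaluators of a task independently observe $y$ with probability $v_y(x)$. For functions of the type, put $\langle f,g\rangle=\sum_xP_X(x)f(x)g(x)$, with norm $|\cdot|$. The model is *$\alpha$-separated* if
$$|v_y||v_r|-\langle v_y,v_r\rangle\ge\alpha\qquad\text{for all }y\ne r.$$
It is *separated* if this holds for some $\alpha>0$. Equivalently, no two of the $v_y$ are linearly dependent. The agents know the model and the mechanism does not.

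**Agents' strategies.** For each of her tasks, an agent chooses a stochastic matrix $q$, where $q_{yr}$ is the probability of reporting $r$ on observing $y$. Her reports are described by the *array* $a=vq$, with components $a_r=\sum_yq_{yr}v_y$. These are nonnegative and sum to the constant function $\mathbf 1$. Two evaluators with array $a$ have joint and marginal report probabilities
$$P_{rs}=\langle a_r,a_s\rangle,\qquad m_r=\sum_sP_{rs}=\langle a_r,\mathbf 1\rangle .$$
Note that $|a_r|^2\le m_r\le1$. For $k$-tuples of functions we write $\langle a,w\rangle=\sum_r\langle a_r,w_r\rangle$. We write $a^{y\to r}$ for the array obtained by adding $a_y$ to $a_r$ and replacing $a_y$ by $0$.

**Equilibrium notion.** A mechanism maps the allocation and the reports to real payments. Agents maximize expected payment, and equilibrium means Bayes–Nash equilibrium. A profile is *symmetric* if one matrix is used for all evaluations, and *fully informative* if that matrix is a permutation.

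**Definition 1.** A mechanism is *strongly truthful across a class of profiles* at a model if the following hold.

- Truthful reporting is a strict equilibrium.
- Every profile in the class gives each agent at most her truthful payoff, and strictly less unless the profile is fully informative.

## 4. The Gram product rule

Let $r^+$ denote the cyclic successor of $r$ in $\{1,\dots,k\}$. Define the following polynomials in $P$:
$$G_{rs}=P_{rr}P_{ss}-P_{rs}^2,\qquad \Delta=\prod_{r<s}G_{rs},\qquad \Delta_{rs}=\Delta/G_{rs},\qquad \Pi_r=\prod_{t\ne r}m_t^2 .$$
We also regard them as functions of the array. A model is separated exactly when $\Delta(v)>0$.

> **Mechanism 1: The Gram product rule.** Assume $N\ge d+n-1$.
>
> - Publicly give each evaluation a color $g\in\{0,\dots,k\}$, using every color. Put $\lambda^g_r=\frac12$ if $r=g$, and $\lambda^g_r=1$ otherwise.
> - For each evaluation, fix a peer on the same task. Also fix $d-1$ reference tasks that the agent does not perform, and two evaluators of each.
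> - If the agent reports $r$ and her peer reports $s$, form the polynomial
> $$\big(2m_r1_{\{s=r\}}-P_{rr}\big)\Pi_r-P_{ss}\Pi_s+\lambda^g_r\big(P_{r^+r^+}1_{\{s=r\}}-P_{rr^+}1_{\{s=r^+\}}\big)\Delta_{rr^+}.$$
> - Replace each monomial $P_{r_1s_1}\cdots P_{r_ls_l}$ by the indicator that reference task $i$ received the reports $(r_i,s_i)$ for all $i\le l$. Pay the result.

The polynomial has degree at most $\max(2k-1,d-1)=d-1$, so there are enough reference tasks.

### 4.1. The main ideas behind GPR

Put
$$b_r(a)=(2m_ra_r-P_{rr}\mathbf 1)\Pi_r,\qquad z_{rs}(a)=(P_{ss}a_r-P_{rs}a_s)\Delta_{rs},\qquad w^g_r=b_r+\lambda_r^gz_{rr^+}.$$
Then $\langle a,b(a)\rangle=\sum_sm_sP_{ss}\Pi_s$ and $\langle a_r,z_{rs}(a)\rangle=\Delta(a)$. If all other agents have array $a$, an evaluation with color $g$ and array $c$ therefore earns
$$\langle c,w^g(a)\rangle-\langle a,b(a)\rangle. \tag{1}$$
At $c=a$ this equals $\big(\sum_r\lambda^g_r\big)\Delta(a)$.

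The term $b$ is a quadratic score with its denominators cleared. It discourages lies, and its mean is subtracted. The term $z$ makes the payoff proportional to $\Delta$. Random misreporting can increase $\Delta$, and the colors ensure that such misreporting is never a symmetric equilibrium.

The colors work through the following observation. A matrix $q$ maximizes $\langle vq,w\rangle$ exactly when each row $y$ is supported on the maximizers of $r\mapsto\langle v_y,w_r\rangle$. Say that $w$ *pins* $r$ if $r$ is the unique maximizer for some $y$. There are $k$ observations and $k$ answers, so we have a dichotomy.

**(D)** If $w$ does not pin $r$, some optimal array has $r$-th component zero. If $w$ pins every answer, the optimal matrix is unique and is a permutation.

### 4.2. Obtaining strictness

The quadratic score outweighs anything that a lie can gain from $z$, however poorly separated the model is.

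**Proposition 1.** *Let $v$ be separated, and let $y\ne r$ and $s\ne r$. With all quantities evaluated at $v$,*
$$D_{yr}:=\langle v_y,b_y-b_r\rangle=m_y\,|m_rv_y-m_yv_r|^2\prod_{t\ne y,r}m_t^2\ \ge\ |\langle v_y,z_{rs}\rangle| .$$
*Consequently $\langle v_y,w^g_y-w^g_r\rangle\ge\Delta(v)/2$ for every color $g$.*

### 4.3. Main result

**Theorem 1.**

*(a) If $N\ge k(k-1)+n-1$, then GPR is strongly truthful across symmetric equilibria at every separated model. More precisely:*

- *each evaluation earns $k\Delta(v)$ or $(k-\frac12)\Delta(v)$ in the truthful equilibrium;*
- *deviating to $q$ on an evaluation loses at least $\frac12\Delta(v)\sum_y(1-q_{yy})$;*
- *every symmetric equilibrium that is not fully informative has payoff zero.*

*(b) Suppose that each agent performs exactly one task. The allocation may be fixed, or drawn at random after strategies are chosen. If some mechanism is strongly truthful across symmetric equilibria at every separated model, then $M\ge2k(k-1)$.*

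*Hence, with single evaluations and two evaluators per task, such a mechanism exists if and only if $N\ge k(k-1)$.*

An agent who ignores her observation has $\sum_y(1-q_{yy})=k-1$. She therefore forfeits at least a third of her truthful payoff, at every separated model.

## 5. Equilibrium selection

### 5.1. All equilibria

Under a fixed allocation, Definition 1 cannot hold across all equilibria. For instance, if the type is uniform on the answers and observed perfectly, the evaluators of one task can relabel their answers without changing the distribution of reports. Like Kamble et al., we therefore randomize the allocation.

**Assumption 1.** We have $N\ge d$ and $M\ge2d$. The allocation is random and independent of the types, and each agent chooses one matrix before it is drawn. For any $d$ disjoint pairs of agents, there is positive probability that the $i$-th pair evaluates task $i$ for all $i\le d$.

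This holds when $2N$ agents are paired uniformly at random on $N\ge d$ tasks, so that each evaluates once. It also holds for the randomized allocation of Kamble et al. when $N\ge d$ and $M\ge 2d$.

**Theorem 2.** *Under Assumption 1, there is a mechanism that is strongly truthful across all equilibria at every separated model.*

By Theorem 1(b), the number $k(k-1)$ is again optimal under random pairing. The mechanism divides the agents into groups, one for each color. A zero-sum payment forces the members of a group to have the same array in every equilibrium. Penalties then make any disagreement between groups cost more than it can gain.

### 5.2. All symmetric profiles

Agents who can commit to a common strategy need not choose an equilibrium. Protection against such commitments cannot be uniform in $\alpha$.

**Theorem 3.**

*(a) There is an absolute constant $C$ such that, for $0<\alpha\le1$ and $N\ge n+C\alpha^{-1/2}$, some mechanism is strongly truthful across all symmetric profiles at every $\alpha$-separated model. In its truthful equilibrium each evaluation earns at most $k$, and ignoring the observation loses at least $(k-1)\alpha$.*

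*(b) For each $k\ge3$ there is $c_k>0$ such that, for all sufficiently small $\alpha$, every mechanism that is strongly truthful across all symmetric profiles at every $\alpha$-separated model uses at least $c_k\alpha^{-1/2}$ reports.*

Part (b) allows the mechanism to depend on $\alpha$, to make arbitrarily large payments, and to collect many reports from each agent. In part (a), the reward for agreeing on $r$ is proportional to a polynomial approximation of $1/m_r$, the scaling used in the peer truth serum of Jurca and Faltings (2011).

## 6. Discussion and Conclusion

With single evaluations and two evaluators per task, exact equilibrium dominance at all separated models takes exactly $k(k-1)$ tasks. Dominance over all symmetric profiles takes $\Theta(\alpha^{-1/2})$ tasks.

We have optimized the number of tasks and not the size of the payments. Realized payments can be negative and large compared with their means. Adding a constant makes them nonnegative and preserves every payoff difference, but raises the cost. The mechanisms of Theorems 1 and 2 also treat different colors differently. We have not determined what anonymous mechanisms can achieve, or the best dependence on $k$ in Theorem 3.

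## Appendix: Proofs

Write $f\wedge g=(f\otimes g-g\otimes f)/\sqrt2$. Then
$$\langle f\wedge g,f'\wedge g'\rangle=\langle f,f'\rangle\langle g,g'\rangle-\langle f,g'\rangle\langle g,f'\rangle.$$
In particular $G_{rs}=|a_r\wedge a_s|^2\le|a_r|^2|a_s|^2\le1$ and $\langle f,z_{rs}(a)\rangle=\langle f\wedge a_s,a_r\wedge a_s\rangle\Delta_{rs}$.

### Proof of Proposition 1

Let $W=\prod_tm_t^2$ and $\bar v_r=v_r/m_r$. Then
$$\langle v_y,b_r\rangle=Wm_y\big(|\bar v_y|^2-|\bar v_y-\bar v_r|^2\big),$$
which gives the formula for $D_{yr}$.

If $s=y$, then $\langle v_y,z_{rs}\rangle=0$. Otherwise put $\zeta=m_rv_y-m_yv_r$. Since $|v_y\wedge\zeta|=m_y|v_y\wedge v_r|$ and $|v_r\wedge\zeta|=m_r|v_y\wedge v_r|$, we have $G_{yr}\le|\zeta|^2|v_y||v_r|/(m_ym_r)$. Dropping some factors of $\Delta_{rs}$, each at most $1$, gives
$$|\langle v_y,z_{rs}\rangle|\le|v_y||v_r||v_s|^2\,G_{yr}G_{ys}\prod_{t\ne y,r,s}G_{ty}G_{tr}\le|\zeta|^2\,\frac{|v_y|^4|v_r|^2}{m_ym_r}\prod_{t\ne y,r}|v_t|^4\le D_{yr}.$$
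The last step uses $|v_t|^2\le m_t$. Finally,
$$\langle v_y,w^g_y-w^g_r\rangle=D_{yr}+\lambda^g_y\Delta-\lambda^g_r\langle v_y,z_{rr^+}\rangle\ge\Delta/2.\qquad\square$$

### Proof of Theorem 1(a)

An agent's report on one task does not affect her payments for other tasks. She therefore maximizes (1) separately for each evaluation. Equation (1) and Proposition 1 give the first two claims, and hence strictness. Fully informative profiles earn the truthful payoff, because $\Delta$ is invariant under relabeling.

Consider a symmetric equilibrium with array $a$ and $\Delta(a)>0$. Every color is used, so $a$ is optimal for each $w^g=w^g(a)$. Suppose that $w^0$ does not pin some answer $g$. By (D), there is a $w^0$-optimal array $c$ with $c_g=0$. Then
$$\langle c,w^g\rangle=\langle c,w^0\rangle=\langle a,w^0\rangle=\langle a,w^g\rangle+\tfrac12\Delta(a),$$
which contradicts the optimality of $a$ for $w^g$. So $w^0$ pins every answer, and the profile is fully informative by (D). Every other symmetric equilibrium has $\Delta(a)=0$, and hence payoff zero. $\square$

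### Proof of Theorem 1(b)

We use only models with two equally likely types. Let $\mathcal A$ be the affine space of tuples $a\in(\mathbb R^2)^k$ with sum $\mathbf 1$. The arrays are its nonnegative points, and each of them is also a model. Call an array *positive* if all its entries are positive.

Fix an agent. In this proof, let $w_r(a)(x)$ be her expected payment when her task has type $x$, she reports $r$, and all others have array $a$. Given the allocation and the types, reports are independent. Hence $w_r$ is a polynomial in $a$ of degree at most $M-1$. Her payoff in a symmetric profile is the polynomial $F(a)=\langle a,w(a)\rangle$, of degree at most $M$. Separated arrays are dense, so truthfulness gives
$$J_{yr}(a):=\langle a_y,w_y(a)-w_r(a)\rangle\ge0\quad\text{for all arrays }a. \tag{2}$$

**Step 1: proportional answers have equal scores.** Let $a$ be positive with $a_r=\gamma a_y$, where $r\ne y$. For $h\in\mathbb R^2$, consider the path that replaces $(a_y,a_r)$ by $(a_y+th,a_r-th)$. Along this path, for every $s$,
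$$\gamma J_{ys}-J_{rs}+J_{ry}=(1+\gamma)\,t\,\langle h,w_y-w_s\rangle. \tag{3}$$
For $s=r$ the left side is nonnegative. Dividing by $t$ and letting $t\downarrow0$, for every $h$, gives $w_y(a)=w_r(a)$.

For any other $s$,
$$J_{ys}(a)>0\quad\text{or}\quad w_y(a)=w_s(a). \tag{4}$$
Indeed, if $J_{ys}(a)=0$, then all three functions $J$ in (3) vanish at $t=0$. By (2) their derivatives vanish there too. Differentiating (3) gives $w_y(a)=w_s(a)$.

Any array in which $a_y,a_r$ are linearly dependent is a limit of positive such arrays, so it also has $w_y=w_r$. In particular, if some $a_s=0$, all the $w_r(a)$ coincide. This step applies to every agent. Therefore every symmetric profile that leaves an answer unused is an equilibrium, and
$$F(a)\ge F(a^{y\to r}). \tag{5}$$
This inequality is strict for separated $a$, and extends to all arrays by continuity.

**Step 2: equality holds in (5) when $a_y,a_r$ are dependent.** Fix positive, pairwise independent vectors $u$ and $(a_s)_{s\ne y,r}$ with sum $\mathbf 1$. Let $a^t$ be the array with $a_y=tu$ and $a_r=(1-t)u$.

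Take $t,t'\in(0,1)$. Obtain $v$ from $a^{t'}$ by adding $h$ to component $y$ and subtracting it from component $r$. If $h$ is small and not parallel to $u$, then $v$ is separated. At this model, let all agents use the following strategy. On observing $y$ or $r$, report $y$ with probability $t$ and $r$ otherwise. On any other observation, be truthful. The resulting array is $a^t$.

For small $h$ this profile is an equilibrium. The truthful reports are optimal by (2). Reports $y$ and $r$ have equal scores by Step 1. By (4), for each other $s$, either $w_y(a^t)=w_s(a^t)$ or $\langle u,w_y(a^t)-w_s(a^t)\rangle>0$. The strict inequality persists with $v_y$ or $v_r$ in place of $u$.

Hence $F(v)\ge F(a^t)$, and letting $h\to0$ gives $F(a^{t'})\ge F(a^t)$. So $F(a^t)$ is constant in $t$. The claim follows by continuity.

**Step 3: $F$ is constant on arrays that are not separated.** By (5) and Step 2, $F$ has a minimum at $t=0$ along each path of Step 1. Its derivative in that direction therefore vanishes. By continuity, this derivative vanishes whenever $a_y,a_r$ are dependent.

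If $a_s=0$, this applies to every pair $(s,y)$, and these directions span all directions of $\mathcal A$. So $F$ is constant on each face $\{a_s=0\}$. Any two of these faces meet, since $k\ge3$, so the constants have a common value $F_0$. By Step 2 and (5), $F=F_0$ on arrays that are not separated, and $F>F_0$ on separated ones.

**Step 4: the degree of $F$.** Let $\omega_{yr}=\det(a_y,a_r)$. Since $k\ge3$, the four entries of $a_y,a_r$ are part of a coordinate system on $\mathcal A$. So $\omega_{yr}$ is an irreducible quadratic. Its positive zeros form the graph $a_r(2)=a_y(2)a_r(1)/a_y(1)$ over a nonempty open set of the other coordinates.

Any polynomial vanishing on this graph is divisible by $\omega_{yr}$. To see this, multiply it by a power of $a_y(1)$ and divide by $\omega_{yr}$ in the variable $a_r(2)$. The remainder vanishes on an open set, so it is zero.

Thus $\omega_{yr}$ divides $F-F_0$. Since $\omega_{yr}$ changes sign across the graph and $F-F_0\ge0$, the quotient also vanishes on the graph. Hence $\omega_{yr}^2$ divides $F-F_0$.

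The $\binom k2$ quadratics are pairwise nonproportional, because a single pair can be dependent while all others are independent. So $\prod_{y<r}\omega_{yr}^2$ divides the nonzero polynomial $F-F_0$, and $M\ge\deg F\ge4\binom k2=2k(k-1)$. $\square$

### Proof of Theorem 2

Write $a^j$ for the array of agent $j$. It suffices to treat $M=2d$. Any further agent can be paid by the formula of a fixed one of these $2d$ agents, with her own array substituted for that agent's. She then has the same best responses and the same equilibrium payoff as that agent.

**Available payoffs.** Consider a product of at most $d$ factors of the form $\langle a^i_r,a^{i'}_s\rangle$ or $\langle a^i_r,\mathbf 1\rangle$, in which no agent occurs twice. Complete its agents to $d$ disjoint pairs, with a separate pair for each factor. Pay the indicator that these pairs evaluate tasks $1,\dots,d$ and give the specified reports there, divided by the probability of that allocation event. The expectation is the given product. So every linear combination of such products is an expected payment.

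**Multilinear scores.** Each term of $b_r(a)$ contains each component $a_t$ twice. Taking these $2k$ occurrences from $2k$ separate arrays defines a multilinear map $b[\,\cdot\,]$. Pairing its value with one more array gives products of $2k\le d$ factors.

Let $S(a)=\bigotimes_{r<s}a_r\wedge a_s$, so that $|S(a)|^2=\Delta(a)$. Taking its $d$ vectors from $d$ separate arrays defines $S[\,\cdot\,]$. Let $S_r[f;\,\cdot\,]$ be the same expression with $f$ as the $r$-component in the factor $\{r,r^+\}$, and with $d-1$ arrays supplying the other vectors. An inner product of two such tensors expands into products of $d$ factors.

Arrays have norm at most $1$, and these multilinear maps have norms bounded in terms of $k$. Below, $C$ and the constants in $O(\cdot)$ depend only on $k$.

**The mechanism.** Let $\ell$ be the odd member of $\{k,k+1\}$. Divide the agents into groups $0,\dots,\ell$, each of odd size at least $3$. This is possible because $\ell+1$ is even and $3(\ell+1)\le2d$. Group $g$ uses the weights $\lambda^g$, where $\lambda^{k+1}=\lambda^0$. Arrange each group in a cycle, and write $j^+,j^-$ for the neighbors of $j$.

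Fix a list $\mathcal L$ of $d$ group indices in which each group appears fewer times than it has members. This is possible because $2d-(\ell+1)\ge d$. For each $g$, fix a list $\mathcal L^g$ of $d-1$ indices such that $\mathcal L$, $\mathcal L^g$ and one extra copy of $g$ together list each group once per member.

For $j$ in group $g$, place the other $2d-1$ agents in the positions of $\mathcal L$ and $\mathcal L^g$ according to their groups. Using their arrays, define
$$T^j=S[\mathcal L],\qquad B^j=b[\text{first }2k\text{ positions of }\mathcal L],$$
$$\langle f,z^j_r\rangle=\langle S_r[f;\mathcal L^g],T^j\rangle,\qquad w^j_r=B^j_r+\lambda^g_rz^j_r .$$
Give $j$ the expected payment
$$u_j=\langle a^j,w^j\rangle-\langle a^{i(j)},B^j\rangle+\Lambda\langle a^j,a^{j^+}-a^{j^-}\rangle-\sum_{h=1}^{\ell}\big((2dk+1)R^j_h+\Lambda E^j_h\big).$$
Here $\Lambda$ is a large constant depending only on $k$, and the remaining terms are as follows.

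- The agent $i(j)\ne j$ is not used in $B^j$.
- $R^j_h=\langle a^{i}-a^{i'},b[\,\cdot\,]\rangle$, where $i$ is in group $0$, $i'$ is in group $h$, and $b$ uses any $2k$ further agents.
- $E^j_h=\langle a^{i_1}-a^{i_2},a^{i_3}-a^{i_4}\rangle$, where $i_1,i_3$ are in group $0$ and $i_2,i_4$ are in group $h$.

Within each $R^j_h$ or $E^j_h$, the agents are distinct and differ from $j$. This is possible because $2k+3\le2d$ and each group has at least three members. So $u_j$ is an available payoff.

If all agents other than $j$ have array $a$, then $u_j$ reduces to (1). Thus truthful reporting is a strict equilibrium. It pays $u_j^*=(\sum_r\lambda^g_r)\Delta(v)>0$, as does every fully informative profile. Now fix any equilibrium.

**Step 1: arrays agree within groups.** Let $\delta$ be the largest distance between the arrays of two members of one group. Such members use the same lists, so their scores $w^j$ differ by $O(\delta)$. Agent $j$ does not gain by copying $j^+$, so
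$$0\le\langle a^j-a^{j^+},w^j\rangle+\Lambda\langle a^j-a^{j^+},a^{j^+}-a^{j^-}\rangle .$$
Sum over all $j$. The vectors $a^j-a^{j^+}$ sum to zero in each group, so the first terms total $O(\delta^2)$. The second terms total exactly $-\frac\Lambda2\sum_j|a^{j^+}-a^{j^-}|^2$. Steps of length two connect an odd cycle, so $\sum_j|a^{j^+}-a^{j^-}|^2\ge\delta^2/C$. For large $\Lambda$ this forces $\delta=0$.

Let $A^g$ be the common array of group $g$. Now $T^j=T$ and $B^j=B$ are the same for all agents, while $z^j=z^g$ and $w^j=w^g$ depend only on the group. Put $\sigma^2=\sum_h|A^h-A^0|^2$ and $\tau=|T|$. Multilinearity gives
$$|z^g_r|=O(\tau),\qquad|z^g_r-z^0_r|=O(\sigma\tau),\qquad\langle A^g_r,z^g_r\rangle=\tau^2+O(\sigma\tau). \tag{6}$$
It also gives $R^j_h=\langle A^0-A^h,B\rangle+O(\sigma^2)$. So if $j$ is in group $g$ and $i(j)$ is in group $g'$,
$$u_j=\sum_r\lambda^g_r\langle A^g_r,z^g_r\rangle+\langle A^g-A^{g'},B\rangle-(2dk+1)\sum_h\langle A^0-A^h,B\rangle-\Lambda\sigma^2+O(\sigma^2). \tag{7}$$
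The implied constants do not depend on $\Lambda$. Each $A^g$ is optimal for $w^g$.

**Step 2: suppose that $w^0$ does not pin some answer $r$.** Take a $w^0$-optimal array $c$ with $c_r=0$. Optimality for groups $r$ and $0$, together with (6), gives
$$0\le\langle A^r-c,w^r\rangle\le\langle A^r-c,w^r-w^0\rangle=-\tfrac12\tau^2+O(\sigma\tau).$$
Hence $\tau=O(\sigma)$.

For any groups $g,h$, optimality gives $\langle A^g-A^h,w^h\rangle\le0$. By (6), $\langle A^g-A^h,B\rangle\le C\sigma\tau$. Exchanging $g$ and $h$ bounds the absolute value. So (7) yields $u_j\le(C-\Lambda)\sigma^2\le0<u_j^*$.

**Step 3: suppose that $w^0$ pins every answer.** By (D), $a:=A^0$ is a permutation of $v$. We apply Proposition 1 to $a$. Write $A^h=aq^h$ with $q^h$ stochastic, and put
$$\rho_h=\langle a-A^h,b(a)\rangle=\sum_{y\ne r}q^h_{yr}D_{yr}\ge0,\qquad\rho=\sum_h\rho_h.$$
Since $B=b(a)+O(\sigma)$, we have $\langle A^g-A^h,B\rangle=\rho_h-\rho_g+O(\sigma^2)$.

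The quantity $\langle A^g_r,z^g_r\rangle$ is multilinear in $2d$ vectors. Expanding it about $a$ gives $\Delta(v)$, then $2d$ first-order terms, and a remainder $O(\sigma^2)$. Each first-order term has the form
$$\langle A^h_t-a_t,z_{ts}(a)\rangle=\sum_{y\ne t}q^h_{yt}\langle a_y,z_{ts}(a)\rangle-(1-q^h_{tt})\Delta(v)\le\rho,$$
by Proposition 1. Substituting in (7),
$$u_j\le u_j^*+2dk\rho+\rho-(2dk+1)\rho+(C-\Lambda)\sigma^2=u_j^*-(\Lambda-C)\sigma^2.$$
If $\sigma>0$, every agent earns strictly less than $u_j^*$. If $\sigma=0$, every agent has array $a$. By Proposition 1 her unique best response is then the permutation taking $v$ to $a$, so the profile is fully informative. $\square$

### Proof of Theorem 3(a)

**Step 1: a polynomial.** We construct $\varphi$ of degree $O(\alpha^{-1/2})$, positive on $[0,1]$, such that $\psi=1/\varphi$ is concave and $p\le\psi(p)\le p+\alpha/4$ there.

Put $\varepsilon=\alpha/8$ and $\nu=\lceil A\varepsilon^{-1/2}\rceil$, where $A$ is a large absolute constant. Define
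$$e(z)=\Big(\frac{\sin\nu\theta}{\nu\sin\theta}\Big)^6=\frac{64\sin^6\nu\theta}{(\nu^2z)^3},\qquad z=4\sin^2\theta .$$
This is a polynomial in $z$ of degree $3(\nu-1)$, with $e(0)=1$. On $[\varepsilon,2]$ we have $\theta'=O(z^{-1/2})$, $\theta''=O(z^{-3/2})$ and $\nu^2z\ge1$. Hence $|z^ie^{(i)}(z)|\le C(\nu^2z)^{-2}$ for $i=0,1,2$.

With $t=p+2\varepsilon$, set
$$\varphi(p)=\frac12\sum_\pm\frac{1-e(t\pm\varepsilon)}{t\pm\varepsilon}=\frac{1-E}{\psi_0},$$
where
$$\psi_0=t-\frac{\varepsilon^2}t,\qquad E=\frac{(t+\varepsilon)e(t-\varepsilon)+(t-\varepsilon)e(t+\varepsilon)}{2t}.$$
Then $|t^iE^{(i)}|\le CA^{-4}\varepsilon^2/t^2$ for $i\le2$. Since $\psi-\psi_0=\psi_0E/(1-E)$, a large $A$ gives $|\psi-\psi_0|\le\varepsilon^2/t$ and $|\psi''-\psi_0''|\le\varepsilon^2/t^3$. Since $\psi_0''=-2\varepsilon^2/t^3$, the function $\psi$ is concave. It lies between $p+\varepsilon$ and $p+2\varepsilon$.

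**Step 2: merging answers is costly.** Let $\Phi(f)=|f|^2/\psi(\langle f,\mathbf 1\rangle)$ and $F(a)=\sum_r\Phi(a_r)$. The function $|f|^2/t$ is jointly convex and nonincreasing in $t$, and $\psi$ is concave. So $F$ is convex on arrays.

Let $f$ be the sum of $i\ge2$ of the $v_y$, and put $m=\langle f,\mathbf 1\rangle$ and $\beta=\alpha/4$. Cauchy–Schwarz, separation and $|f|^2\le m\le1$ give
$$\sum\Phi(v_y)-\Phi(f)\ge\frac{|f|^2+i(i-1)\alpha}{m+i\beta}-\frac{|f|^2}m\ge\frac{i(\alpha-\beta)}{1+i\beta}\ge\alpha .$$
So $F(vq)\le F(v)-\alpha$ for every deterministic $q$ that is not a permutation.

A general $q$ is a mixture of deterministic matrices, obtained by sampling its rows independently. Unless $q$ is a permutation, this mixture gives positive weight to a non-permutation. By convexity, $F(vq)<F(v)$ in that case.

**Step 3: the mechanism.** Following the tangent construction of Savage (1971), pay an evaluation with array $c$, against the common array $a$, the expected amount $F(a)+\langle c-a,\nabla F(a)\rangle$. To do so, use Mechanism 1 with the polynomial
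$$2\varphi(m_r)1_{\{s=r\}}+\varphi'(m_r)P_{rr}-\sum_t\big(\varphi(m_t)+m_t\varphi'(m_t)\big)P_{tt}.$$
This needs $\deg\varphi+1$ reference tasks.

A symmetric profile earns $F(vq)$ per evaluation, so Step 2 gives the required dominance. Also $F(v)\le k$. Against truthful agents, reporting $r$ on observing $y$ changes the payoff by
$$\langle v^{y\to r}-v,\nabla F(v)\rangle\le F(v^{y\to r})-F(v)\le-\alpha .$$
So deviating to $q$ loses at least $\alpha\sum_y(1-q_{yy})$. $\square$

### Proof of Theorem 3(b)

We use two classical facts about a real polynomial of degree at most $l$ that is bounded by $1$ on $[-1,1]$. Its derivative is bounded by $l^2$ there (Markov). Its value at $2$ is at most $4^l$ in absolute value, and its coefficients are at most $C^l$ (Chebyshev). Constants below may depend on $k$, and $|\cdot|$ is the Euclidean norm.

Let $L\ge1$ be the number of reports. Take $k-1$ equally likely types. The last $k-3$ types produce the answers $4,\dots,k$ deterministically, one each. The first two produce the answers $1,2,3$ according to nonnegative vectors $v_1,v_2,v_3\in\mathbb R^2$ with sum $\mathbf 1$.

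The truthful payoff $F(v_1,v_2,v_3)$ of a fixed agent is a polynomial of degree at most $L$. By hypothesis, applying a stochastic matrix to an $\alpha$-separated triple does not increase $F$, and merging two answers strictly decreases it.

For $x\in\mathbb R^2$, put $x'=\mathbf 1-x$ and
$$h(x)=F(x,x',0),\qquad f^1_x(u)=F(x-u,x',u),\qquad f^2_x(u)=F(x,x'-u,u).$$
Let $U$ be the disc of radius $1/10$ about $x_0=(\frac23,\frac13)$. For $x\in U$, call $u$ *admissible* if it is a coordinate vector $e_1$ or $e_2$, or if $u=\mu x+(1-\mu)x'$ with $\frac13\le\mu\le\frac23$.

The lengths and pairwise angles of $x,x',u$ are bounded below. So there are constants $t_1\le1/40$ and $C_1$ with the following property. With $\eta=C_1\alpha$, both $(x-tu,x',tu)$ and $(x,x'-tu,tu)$ are $\alpha$-separated whenever $x\in U$, $u$ is admissible and $\eta\le t\le t_1$.

Suppose that $L^2\eta\le c_0$ for a small constant $c_0\le t_1/2$. We derive a contradiction. The idea is that $F$ is then almost linear at scale $\eta$, and the constraints on merging and splitting force its slope to be almost zero.

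**Step 1: choosing a base point.** Let $\Gamma(x)$ be the maximum of $|\nabla f^i_x(u)|$ over $i\in\{1,2\}$ and $|u|\le\eta$. Since $\nabla h(x)=\nabla f^2_x(0)-\nabla f^1_x(0)$, we have $|\nabla h|\le2\Gamma$. Since $F$ is not constant, $\Gamma$ is not identically zero.

Choose $x$ to maximize $\Gamma(x)e^{-60L|x-x_0|}$ over $\mathbb R^2$. Put $\Gamma^*=\Gamma(x)>0$ and $R=|x-x_0|$. Then
$$\Gamma(\tilde x)\le\Gamma^*e^{60L|\tilde x-x|}\quad\text{for all }\tilde x. \tag{8}$$
Within distance $R/2$ of $x_0$ we have $\Gamma\le\Gamma^*e^{-30LR}$. If $R>0$, apply Chebyshev's bound along the line through $x_0$ and $x$ to the directional derivative that attains $\Gamma^*$. This gives $1\le4^Le^{-30LR}$. Hence $R<1/20$.

Assume that $\Gamma^*$ is attained with $i=1$. The other case is the same with $x$ and $x'$ exchanged. Write $f=f^1_x-h(x)=\sum_{i\ge1}f_i$, with $f_i$ homogeneous of degree $i$.

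**Step 2: a bound on $f$.** Let $u=\mu x+(1-\mu)x'$ be admissible and $\eta\le t\le t_1$. Merging answer $3$ into answer $1$ shows that $f(tu)\ge0$.

For an upper bound, note that
$$tu=s_1(x-tu)+s_2x',\qquad s_1=\frac{t\mu}{1-t\mu},\qquad s_2=\frac{t(1-\mu)}{1-t\mu}.$$
So $(x-tu,x',tu)$ results from applying a stochastic matrix to $(\tilde x,\tilde x',0)$, where $\tilde x'=(1+s_2)x'$. Here $|\tilde x-x|\le2t$, so $\tilde x\in U$. The latter triple is in turn a merge of the $\alpha$-separated triple $(\tilde x-\eta e_1,\tilde x',\eta e_1)$. By (8),
$$0\le f(tu)\le h(\tilde x)-h(x)+\eta\Gamma(\tilde x)\le5t\,\Gamma^*e^{120Lt}.$$

**Step 3: $f$ is almost linear at scale $\eta$.** The polynomial $(1-t)^{120L}f(tu)/t$ has degree at most $121L$ and is bounded by $5\Gamma^*$ on $[\eta,t_1]$. By Markov's inequality, its $i$-th derivative at $\eta$ is at most $5\Gamma^*(CL^2)^i$ in absolute value. Its Taylor series therefore bounds it by $C\Gamma^*$ on the complex disc $|t|\le1/(2L^2)$. On that disc $|1-t|^{-120L}\le C$. Cauchy's estimate now gives
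$$|f_{i+1}(\mu x+(1-\mu)x')|\le C\Gamma^*(2L^2)^i\qquad(\tfrac13\le\mu\le\tfrac23).$$

As a polynomial in $\mu$, the function $f_{i+1}(\mu x+(1-\mu)x')$ has degree at most $i+1$. So its coefficients $\kappa_l$ are at most $C\Gamma^*(CL^2)^i$. By homogeneity,
$$f_{i+1}(sx+s'x')=\sum_l\kappa_ls^l(s+s')^{i+1-l}.$$
The determinant of the basis $x,x'$ is bounded away from zero, so $|\nabla f_{i+1}(u)|\le C\Gamma^*(CL^2|u|)^i$ for all $u\in\mathbb R^2$. Summing over $i\ge1$, with $c_0$ small, gives
$$|\nabla f(u)-\nabla f(0)|\le\xi:=C\Gamma^*L^2\eta\qquad\text{for }|u|\le\eta. \tag{9}$$

**Step 4: the slope is almost zero.** Merging answer $3$ into answer $1$ gives $f(\eta e_i)\ge0$ for $i=1,2$. By (9), both coordinates of $\nabla f(0)$ are at least $-\xi$.

Next start from $(x-\eta e_1,x',\eta e_1)$ and move a small fraction of answer $1$ to answer $3$. This cannot increase $F$, so $\nabla f(\eta e_1)\cdot(x-\eta e_1)\le0$. By (9), $\nabla f(0)\cdot(x-\eta e_1)\le2\xi$.

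Both coordinates of $x-\eta e_1$ lie in $[\frac15,1]$. These inequalities therefore give $|\nabla f(0)|\le C\xi$. By (9) again, $\Gamma^*\le C\Gamma^*L^2\eta\le Cc_0\Gamma^*$, which is impossible for small $c_0$. Hence $L^2>c_0/(C_1\alpha)$. $\square$
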